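\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Sharp diffusion approximation of the Persistent Turning Walker model, uniformly in the noise intensity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Persistent Turning Walker (PTW) model, a particle moves at unit speed along a plane curve whose curvature is an Ornstein-Uhlenbeck process of variance $\alpha^2$. Degond and Motsch proved that, for fixed $\alpha$, its distribution converges weakly at large scales to a solution of the heat equation. We prove strong $L^1$ convergence from arbitrary initial states, with error bounds whose constants do not depend on $\alpha$. For a point source at equilibrium, the bounds are two-sided: for all $\alpha>0$ and $t>0$, the $L^1$ distance between the spatial density and the heat kernel is comparable to $\min\{1,(1+\alpha^{-2})/t\}$. This gives a necessary and sufficient condition for the validity of the diffusion approximation. We also identify the dynamics when $\alpha\to\infty$ at fixed time. The variance is then already diffusive, but the limit is a non-Gaussian process: a Brownian motion run at the local time of the curvature at zero.
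\end{abstract}

\section{Introduction}

This paper is concerned with the range of validity and the accuracy of the diffusion approximation of the Persistent Turning Walker (PTW) model. The model was extracted from recordings of swimming fish by Gautrais et al.\ \cite{G}. The speed of the fish is constant, and the curvature of its path relaxes to zero while being randomly forced. After scaling, there remains one parameter $\alpha$, the intensity of the forcing. Paths are almost straight for small $\alpha$ and tightly coiled for large $\alpha$.

Degond and Motsch \cite{DM} studied the large scales by two methods. They computed the variance of the position from the trajectories, and they proved that the solution of the kinetic equation converges weakly to that of a diffusion equation. Both methods give the same coefficient $\D$. Cattiaux, Chafa\"\i\ and Motsch \cite{CCM} then obtained an invariance principle, and mentioned a local limit theorem for the densities as a further step. In both works $\alpha$ is fixed and the convergence to the diffusion comes without a rate.

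We prove such a local theorem in $L^1$, and we determine the size of the error as a function of both $t$ and $\alpha$, up to universal constants. The diffusion equation describes a point source if and only if $t\gg 1+\alpha^{-2}$. For large $\alpha$ this threshold cannot be read from the variance, which is linear as soon as $t\gg\alpha^{-1}$. In that regime the particle is trapped on small circles and only moves on when its curvature is close to zero. We prove that its position converges to a Brownian motion whose clock is the local time of the curvature. Thus the two methods of \cite{DM} agree on the coefficient, but they do not give the same time scale.

Three ingredients are used. The first is a martingale decomposition of the trajectories. The second is a spectral analysis of the low spatial frequencies. The third deals with the high frequencies, where hypoelliptic regularity gives no control of the dependence on $\alpha$. We bend the path by adding a smooth function to the velocity angle. On the time scale $1+\alpha^{-2}$, this has a probabilistic cost which is bounded uniformly in $\alpha$, and with uniformly positive probability it moves the end point in all directions by a fixed fraction of the diffusive length.

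These tools have a long history. The decomposition through a Poisson equation was applied to the PTW model in \cite{CCM}. The spectral method goes back to Nagaev \cite{N}. It was developed for geometrically ergodic processes by Kontoyiannis and Meyn \cite{KM}, and for densities with a finite driving chain by Herv\'e and Ledoux \cite{HL}; see \cite{BM} for its kinetic counterpart. Splitting off a smooth component is a classical route to expansions in total variation (see \cite{BC}), and variations of the Brownian path were used for expansions of diffusion functionals in \cite{KY}. For fixed $\alpha$, the powers of $t$ found below are those that this theory leads one to expect. Our contribution lies in the uniformity over the whole range $0<\alpha<\infty$, the matching lower bounds, and the limit $\alpha\to\infty$.

Several related models have been considered. For the planar kinetic Brownian motion, which is the formal limit $\alpha\to0$, Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} recently derived large time gradient bounds by Malliavin calculus, using oscillating integrals similar to ours. In the physics literature, the diffusivity under Ornstein-Uhlenbeck torques is studied in \cite{WRSH}. For torques driven by Cauchy noise, it was observed in \cite{NSS} that Gaussian statistics may appear long after the persistence time. A linear variance with a non-Gaussian law is commonly modelled by a random time change \cite{CSMS}, and time changes by local times arise in the limit theorems of \cite{PSV}.

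The paper is organized as follows. Section \ref{s2} recalls the model and states the results. Section \ref{s3} studies the trajectories and the limit $\alpha\to\infty$. Section \ref{s4} proves the uniform diffusion approximation. Section \ref{s5} combines the two approaches to obtain the lower bounds, and section \ref{s6} concludes. Auxiliary proofs are given in appendices A and B.

\section{The model and the main results}\label{s2}

We identify $\R^2$ with $\mathbb C$, and a dot denotes the scalar product of $\R^2$. In the dimensionless variables of \cite{DM}, the model reads
\begin{equation}\label{sde}
dx_t=e^{i\theta_t}\,dt,\qquad d\theta_t=\kappa_t\,dt,\qquad d\kappa_t=-\kappa_t\,dt+\sqrt2\,\alpha\,dB_t .
\end{equation}
We write $y=(\theta,\kappa)\in E=(\R/2\pi\mathbb Z)\times\R$ and $\tau(y)=e^{i\theta}$. The letter $k$ always stands for $\kappa/\alpha$, so that $dk_t=-k_t\,dt+\sqrt2\,dB_t$. The process $y_t$ has the invariant density
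$$
\mu(y)=\frac{M(\kappa)}{2\pi},\qquad M(\kappa)=\frac{e^{-\kappa^2/2\alpha^2}}{\sqrt{2\pi}\,\alpha},
$$
and $\mu$ also denotes the corresponding measure. Under $\PP_{y}$ the process starts from $(0,y)$, and $\PP_\mu=\int\PP_y\,\mu(dy)$.

Let $F_t^{y_0}(x,y)$ be the density of $(x_t,y_t)$ under $\PP_{y_0}$, which exists by H\"ormander's theorem. It is the fundamental solution, for $\varepsilon=1$, of the kinetic equation
\begin{equation}\label{kin}
\varepsilon^2\partial_tf^\varepsilon+\varepsilon\,\tau\cdot\nabla_xf^\varepsilon+\kappa\partial_\theta f^\varepsilon-\partial_\kappa(\kappa f^\varepsilon)-\alpha^2\partial_\kappa^2f^\varepsilon=0 .
\end{equation}
For general $\varepsilon$, the solution with datum $f_0$ is
\begin{equation}\label{rep}
f^\varepsilon(t,x,y)=\int\varepsilon^{-2}F^{y_0}_{t/\varepsilon^2}\Big(\frac{x-x_0}{\varepsilon},y\Big)f_0(x_0,y_0)\,dx_0\,dy_0 .
\end{equation}

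We recall from \cite[section 3]{DM} that, with $\Gamma(s)=\exp(-\alpha^2(s-1+e^{-s}))$,
\begin{equation}\label{cor}
\E_\mu e^{i(\theta_t-\theta_s)}=\Gamma(|t-s|),\qquad \E_\mu|x_t|^2=2\int_0^t(t-s)\Gamma(s)\,ds .
\end{equation}
We set
$$
\D=\int_0^\infty\Gamma(s)\,ds,\qquad G_t(x)=\frac{e^{-|x|^2/2\D t}}{2\pi\D t},\qquad T=1+\alpha^{-2},\qquad \ell=\sqrt{\D T}.
$$
The main theorem of \cite{DM} concerns a fixed $\alpha$ and data which converge weakly in $L^2_M=L^2(M^{-1}dx\,dy)$. It states that $f^\varepsilon$ converges weakly to $(G_t*n_0)\mu$, where $n_0$ is the spatial density of the limiting datum.

{\em Throughout the paper, $c$ and $C$ denote positive universal constants. They do not depend on $\alpha$, on time or on the initial state}, and any other dependence is shown by a subscript. We write $A\asymp B$ for $cB\le A\le CB$, and $\|\cdot\|_1$ for the $L^1$ norm of a function or the total variation norm of a measure.

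The first correction to the diffusion approximation involves the functions
\begin{equation}\label{g}
g(\kappa)=\int_0^1e^{i\kappa v}w(v)\,dv,\qquad w(v)=(1-v)^{\alpha^2-1}e^{\alpha^2(v+v^2/2)},
\end{equation}
and the vectors $u(y)=e^{i\theta}g(\kappa)$ and $u^*(y)=e^{i\theta}g(-\kappa)$. We prove:

\begin{theorem}\label{t1}
For all $\alpha>0$, $t>0$ and $y_0=(\theta_0,\kappa_0)\in E$,
\begin{equation}\label{e1}
\Big\|F_t^{y_0}-\big[G_t-(u(y_0)+u^*)\cdot\nabla G_t\big]\mu\Big\|_1\le C\,\frac{T+\log(1+|\kappa_0|/\alpha)}{t}.
\end{equation}
In particular,
\begin{equation}\label{e2}
\|F_t^{y_0}-G_t\mu\|_1\le C\delta(t,\kappa_0),\qquad
\delta(t,\kappa_0)=\min\Big\{1,\ \sqrt{\frac Tt}+\frac{\log(1+|\kappa_0|/\alpha)}t\Big\}.
\end{equation}
\end{theorem}

An expansion to any order, also uniform in $\alpha$, is given in proposition \ref{pexp}. Theorem \ref{t1} yields strong and uniform versions of the diffusion limits of \cite{DM} and \cite{CCM}. Let $\|f\|_{1,p}=\int_E\|f(\cdot,y)\|_{L^p(\R^2)}\,dy$.

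\begin{corollary}\label{c1}
(i) Let $1\le p\le\infty$, $\|f_0\|_{1,p}<\infty$ and $n_0=\int f_0\,dy$. Then
$$
\|f^\varepsilon(t)-(G_t*n_0)\mu\|_{1,p}\le C\int_E\delta(t/\varepsilon^2,\kappa)\,\|f_0(\cdot,y)\|_{L^p}\,dy .
$$
The right-hand side tends to $0$ with $\varepsilon$. For $p=2$ it is at most $C\varepsilon\sqrt{T/t}\,\|f_0\|_{L^2_M}$.

(ii) Let $\alpha$, $t$ and the law of $y_0$ vary along any sequence such that $T/t\to0$ and $t^{-1}\log(1+|k_0|)\to0$ in probability. Then $(x_{ts}/\sqrt{\D t})_{s\ge0}$ converges in law in $C([0,\infty),\R^2)$ to a standard Brownian motion, and its finite-dimensional laws converge in total variation.
\end{corollary}

The next theorem gives the exact order of the error for the initial condition used in the trajectory method of \cite{DM}. Let $f(t)$ and $n(t)$ be the densities of $(x_t,y_t)$ and of $x_t$ under $\PP_\mu$.

\begin{theorem}\label{t2}
For all $\alpha>0$ and $t>0$,
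\begin{align}
\|n(t)-G_t\|_1&\asymp\min\Big\{1,\ \frac{1+\alpha^{-2}}t\Big\},\label{e3}\\
\|f(t)-G_t\mu\|_1&\asymp\min\Big\{1,\ \log(2+\alpha)\sqrt{\frac{\alpha^{-1}+\alpha^{-2}}t}+\frac{1+\alpha^{-2}}t\Big\}.\label{e4}
\end{align}
In particular, along any sequence of pairs $(\alpha,t)$, each distance tends to zero if and only if $t/(1+\alpha^{-2})\to\infty$.
\end{theorem}

At a fixed macroscopic time and for fixed $\alpha$, the error is therefore exactly of order $\varepsilon$ for the distribution function and $\varepsilon^2$ for the density.

Our last theorem describes large $\alpha$ at times of order one. Let $L_t^z$ be the local time of $k$, normalized by $\int_0^t\phi(k_s)\,ds=\int\phi(z)L_t^z\,dz$. It is continuous and compactly supported in $z$. We set $A_t=\sqrt{2\pi}\,L_t^0$.

\begin{theorem}\label{t3}
Let $x_0=0$ and let the law of $(\theta_0,k_0)$ be independent of $\alpha$. As $\alpha\to\infty$, we have $\alpha\D\to\sqrt{\pi/2}$ and
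$$
\big(x_t/\sqrt\D,\ k_t\big)_{t\ge0}\longrightarrow\big(W_{A_t},\ k_t\big)_{t\ge0}
$$
in law in $C([0,\infty),\R^3)$, where $W$ is a standard planar Brownian motion independent of $k$.
\end{theorem}

Under $\PP_\mu$ the curvature avoids zero on $[0,t]$ with positive probability, so $W_{A_t}$ has an atom at the origin. Hence $\|n(t)\|_{L^p}/\|G_t\|_{L^p}\to\infty$ as $\alpha\to\infty$, for every $t>0$ and $p>1$. Among the $L^p$ norms, only $L^1$ allows a relative error bound for the point source which is uniform in $\alpha$.

\section{Trajectory estimates and the limit of strong noise}\label{s3}

In this section we prove theorem \ref{t3}. We start with two lemmas, whose proofs are given in appendix A. The first one concerns the explicit functions of section \ref{s2}.

\begin{lemma}\label{lg}
(i) We have $\D\asymp\alpha^{-1}+\alpha^{-2}$, $\int_0^T\Gamma\ge c\D$ and $\int_0^\infty s\Gamma(s)\,ds\le C(\alpha^{-2}+\alpha^{-4})$. Moreover $\alpha\D\to\sqrt{\pi/2}$ as $\alpha\to\infty$.

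(ii) We have $\alpha^2g''-\kappa g'+i\kappa g=-1$ and $\sup|g|\le C(\alpha^{-2/3}+\alpha^{-2})\le C\ell$. For $\alpha\ge2$, $w(v)\le C(1-v)^2e^{-\alpha^2v^3/12}$.

(iii) We have $\int|g|M\,d\kappa\asymp\D\log(2+\alpha)$.
\end{lemma}

The second one bounds the displacement from any initial state.

\begin{lemma}\label{lm}
For all $y\in E$, $t>0$ and integers $j\ge1$,
$$
\PP_y\Big(\sup_{s\le t}|x_s|\ge Cj\sqrt{\D(t+\sqrt t)}\Big)\le3^{-j}.
$$
\end{lemma}

By the Markov property it follows that, for any initial law and $p\ge1$,
\begin{equation}\label{mom}
\E|x_{t+h}-x_t|^p\le C_p\big(\D(h+\sqrt h)\big)^{p/2}.
\end{equation}
Next, It\^o's formula and lemma \ref{lg} (ii) give
\begin{equation}\label{mart}
x_t=u(y_0)-u(y_t)+\sqrt\D\,N_t,\qquad N_t=\sqrt2\int_0^te^{i\theta_s}q_\alpha(k_s)\,dB_s,
\end{equation}
where $q_\alpha(k)=\alpha g'(\alpha k)/\sqrt\D$ is bounded for each $\alpha$. The following proposition identifies the limits of the brackets of $N$.

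\begin{proposition}\label{pbr}
Fix $(\theta_0,k_0)$ and $t>0$. As $\alpha\to\infty$, in probability,
$$
\int_0^t|q_\alpha(k_s)|^2ds\to A_t,\qquad\int_0^t|q_\alpha(k_s)|\,ds\to0,\qquad\int_0^te^{2i\theta_s}q_\alpha(k_s)^2ds\to0 .
$$
\end{proposition}

\pf{Proof} The substitution $v=\alpha^{-2/3}\xi$ gives $q_\alpha(k)=\alpha^{1/6}r_\alpha(\alpha^{1/3}k)$, with
$$
r_\alpha(z)=\frac{i}{\sqrt{\alpha\D}}\int_0^{\alpha^{2/3}}e^{iz\xi}\,\xi\,w(\alpha^{-2/3}\xi)\,d\xi .
$$
We have $w(\alpha^{-2/3}\xi)\to e^{-\xi^3/3}$, and this function is dominated by $Ce^{-\xi^3/12}$. By Plancherel's theorem $r_\alpha$ converges in $L^2(\R)$, and the squared norm of the limit is
$$
\sqrt{2/\pi}\ 2\pi\int_0^\infty\xi^2e^{-2\xi^3/3}d\xi=\sqrt{2\pi}.
$$
Hence $|q_\alpha|^2dk\to\sqrt{2\pi}\,\delta_0$ against bounded continuous functions, and $|q_\alpha|\rightharpoonup0$ in $L^2(\R)$. Testing against $z\mapsto L_t^z$ gives the first two limits.

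For the third one, condition on $(k_s,k_{s+r})$. Then $\theta_{s+r}-\theta_s=\alpha\int_s^{s+r}k$ is Gaussian with variance $\alpha^2\sigma(r)^2$, where $\sigma(r)>0$ does not depend on $\alpha$. Bounding the density of $(k_s,k_{s+r})$ by its maximum, we get
$$
\E\Big|\int_0^te^{2i\theta_s}q_\alpha(k_s)^2ds\Big|^2\le\frac{\|q_\alpha\|_{L^2}^4}{\pi}\int_0^t\!\!\int_0^t\frac{e^{-2\alpha^2\sigma(r)^2}\,dr\,ds}{\sqrt{(1-e^{-2s})(1-e^{-2r})}},
$$
which tends to zero by dominated convergence. \fin

\pf{Proof of theorem \ref{t3}} By conditioning, we may assume that $(\theta_0,k_0)$ is deterministic. Tightness follows from (\ref{mom}) with $p=8$ and Kolmogorov's criterion. Since $\sup|u|/\sqrt\D=O(\alpha^{-1/6})$, it is enough by (\ref{mart}) to prove that
\begin{equation}\label{stab}
\E\big[Ue^{i\int_0^t\eta\cdot dN}\big]\to\E\big[Ue^{-Z/2}\big],\qquad Z=\int_0^t|\eta|^2dA,
\end{equation}
for every step function $\eta:[0,t]\to\R^2$ and every bounded functional $U$ of $(B_s)_{s\le t}$.

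Write $\int\eta\cdot dN=\int\zeta\,dB$ with $\zeta=\sqrt2\,\mathrm{Re}(\bar\eta e^{i\theta}q_\alpha(k))$. Then
$\zeta^2=|\eta|^2|q_\alpha|^2+\mathrm{Re}(\bar\eta^2e^{2i\theta}q_\alpha^2)$. By proposition \ref{pbr}, $\int_0^t\zeta^2\to Z$ and $\int_0^t|\zeta|\to0$ in probability. Fix $R>0$, and let $\zeta_R$ be equal to $\zeta$ until $\int\zeta^2$ reaches $R$ and to zero afterwards. The martingale
$$
\mathcal E_s=\exp\Big(i\int_0^s\zeta_R\,dB+\frac12\int_0^s\zeta_R^2\Big)=1+i\int_0^s\mathcal E\zeta_R\,dB
$$
is bounded by $e^{R/2}$. Represent $U=\E U+\int_0^t\beta\,dB$ with $\E\int_0^t\beta^2<\infty$. For any $\lambda>0$,
$$
|\E[U\mathcal E_t]-\E U|\le e^{R/2}\Big(\lambda\,\E\int_0^t|\zeta_R|+\sqrt R\,\Big(\E\int_0^t\beta^2 1_{|\beta|>\lambda}\Big)^{1/2}\Big).
$$
The first term tends to zero with $1/\alpha$, because $\int_0^t|\zeta_R|\le\sqrt{Rt}$. The second one is independent of $\alpha$ and small for large $\lambda$. Thus $\E[U\mathcal E_t]\to\E U$. We apply this to $Ue^{-(Z\wedge R)/2}$ and use $\int_0^t\zeta_R^2\to Z\wedge R$. This gives
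$\E[Ue^{i\int_0^t\zeta_RdB}]\to\E[Ue^{-(Z\wedge R)/2}]$.
Since $\limsup\PP(\int_0^t\zeta^2\ge R)\le\PP(Z\ge R)$, letting $R\to\infty$ proves (\ref{stab}). \fin

\section{Uniform diffusion approximation of the kinetic equation}\label{s4}

\subsection{Formal asymptotics}

We take $T$ and $\ell$ as units of time and length, and set
$$
X_s=x_{Ts}/\ell,\quad Y_s=y_{Ts},\quad\Theta_s=\theta_{Ts},\quad K_s=k_{Ts},\quad\omega_s=B_{Ts}/\sqrt T .
$$
Then $\omega$ is a standard Brownian motion and
\begin{equation}\label{sde2}
dX=\frac T\ell\,e^{i\Theta}ds,\qquad d\Theta=\alpha TK\,ds,\qquad dK=-TK\,ds+\sqrt{2T}\,d\omega .
\end{equation}
A Fourier transform in space leads to the semi-groups
$$
Q_s^\eta\phi(y)=\E_y\big[e^{i\eta\cdot X_s}\phi(Y_s)\big].
$$
For small $\eta$ we expect $Q_s^\eta\approx e^{s\Lambda(\eta)}\Pi_\eta$, where $\Lambda(\eta)\approx-|\eta|^2/2$ is the leading eigenvalue and $\Pi_\eta$ is its projector. Replacing $\eta$ by $\eta/\sqrt s$ then produces an expansion in powers of $s^{-1/2}=\sqrt{T/t}$ around a Gaussian. The coefficients of (\ref{sde2}) are unbounded at both ends of the range of $\alpha$. We must show that, in spite of this, the spectral picture is uniform and the other frequencies are uniformly negligible.

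\subsection{Functional setting and spectral decomposition}

Since $T\ge1$, lemma \ref{lm} and (\ref{sde2}) give, for all $y$,
\begin{equation}\label{unif}
\E_y\exp\big(c\sup_{s\le1}|X_s|\big)\le C,\qquad\E_yK_s^2\le e^{-2s}k^2+1 .
\end{equation}
The choice of $T$ is explained by the next lemma.

\begin{lemma}\label{ls}
Let $H$ be smooth on $[0,1]$, with $H(0)=0$ and $H'$ compactly supported in $(0,1)$. Define $h$ by $h(0)=0$ and $h'=(H''+TH')/(\alpha T\sqrt{2T})$. Replacing $\omega$ by $\omega+h$ changes $(\Theta,K,dX)$ into $(\Theta+H,\ K+H'/(\alpha T),\ e^{iH}dX)$, and
$$
\int_0^1h'^2\le\frac12\int_0^1(H''^2+H'^2).
$$
\end{lemma}

\pf{Proof} The first claim is read from (\ref{sde2}). For the second one, we use $\int H'H''=0$, $T\ge1$ and $\alpha^2T\ge1$. \fin

We shall combine it with the Cameron-Martin formula. For a functional $U\ge0$ and a set of paths $\mathcal O$, this formula and the Cauchy-Schwarz inequality give
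\begin{equation}\label{CM}
\E U(\omega)=\E\Big[U(\omega+h)\,e^{-\int h'd\omega-\frac12\int h'^2}\Big],\qquad
\PP(\omega+h\in\mathcal O)\le e^{\frac12\int h'^2}\,\PP(\omega\in\mathcal O)^{1/2}.
\end{equation}

Let $V(y)=1+k^2$. We work in the Banach space of measurable functions on $E$ with norm $\sup|\phi|/V$, and $\|\cdot\|$ is the operator norm. Operators given by complex kernels $Q(y,dy')$ form a closed subspace, on which $\|Q(y,\cdot)\|_1\le\|Q\|V(y)$. The following proposition is proved in appendix B.

\begin{proposition}\label{psp}
There are universal constants $\eta_0,c_0>0$ and analytic maps $\eta\mapsto\Lambda(\eta)$, $\eta\mapsto\Pi_\eta$ on $\{\eta\in\mathbb C^2:|\eta|<\eta_0\}$, with values in $\mathbb C$ and in the space of kernels, such that $\Lambda(0)=0$, $\Pi_0\phi=\mu(\phi)$ and, for all $s\ge0$,
\begin{equation}\label{sp}
\|Q_s^\eta-e^{s\Lambda(\eta)}\Pi_\eta\|\le Ce^{-c_0s},\quad\|\Pi_\eta\|\le C,\quad|\Lambda(\eta)|\le\frac{c_0}2,\quad|\mu(\Pi_\eta1)-1|\le\frac12 .
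\end{equation}
For real $\eta$,
\begin{equation}\label{ab}
\Lambda(\eta)=-\tfrac12|\eta|^2+b_\alpha|\eta|^4+O(|\eta|^6),\qquad\mu(\Pi_\eta1)=1+a_\alpha|\eta|^2+O(|\eta|^4),
\end{equation}
where $|a_\alpha|+|b_\alpha|\le C$ and $a_\alpha=(2\ell^2)^{-1}\int_0^\infty s\Gamma(s)\,ds$. Finally,
\begin{equation}\label{dPi}
\nabla_\eta\Pi_\eta(y,dy')\big|_{\eta=0}=\frac i\ell\,\big(u(y)+u^*(y')\big)\,\mu(dy'),
\end{equation}
where $u$ and $u^*$ are regarded as real vectors.
\end{proposition}

\subsection{Rigorous asymptotics}

Let $\mathsf Q_s(y)$ be the law of $(X_s,Y_s)$ under $\PP_y$. Convolutions act on the space variable only. The key step is that $\mathsf Q_1(y)$ has a component which is smooth in space, uniformly in $\alpha$.

\begin{proposition}\label{pmin}
There exist a probability density $\varphi\in C_c^\infty(\R^2)$ and $c_*>0$, both independent of $\alpha$, and a nonnegative kernel $\mathsf A$ from $E$ to $\R^2\times E$, such that $\mathsf Q_1(y)\ge\varphi*\mathsf A(y)$ for all $y$, and $\mathsf A(y)$ has mass at least $c_*$ when $|k|\le2$.
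\end{proposition}

\pf{Proof} We take $\mathsf A(y)=0$ for $|k|>2$. We fix three smooth functions. The first one, $H_1\ge0$, is supported in $(1/4,2/5)$ and is at least $1$ on an interval of length $1/10$. The second one is $H_2(s)=H_1(1-s)$. The third one, $H_3$, is supported in $(1/2,1)$ and equals $\pi/2$ on $[3/5,3/4]$. Let $h_1,h_2,h_3$ be the associated shifts, and
$$
I_j=\int_0^1H_j\,dX=-\int_0^1H_j'X\,ds\quad(j=1,2),\qquad J=\mathrm{Im}(\bar I_1I_2).
$$

{\em Step 1: the vectors $I_1$ and $I_2$ are not small.} Since $\Gamma$ is positive and decreasing, (\ref{cor}) and lemma \ref{lg} (i) give
$$
\E_\mu|I_1|^2=\frac T\D\iint H_1(s)H_1(s')\Gamma(T|s-s'|)\,ds\,ds'\ge\frac1{20\D}\int_0^{T/20}\Gamma\ge\frac1{400\D}\int_0^T\Gamma\ge c .
$$
By (\ref{unif}), $\E_\mu|I_1|^4\le C$. The Paley-Zygmund inequality gives $\PP_\mu(|I_1|\ge c_1)\ge c_1$ for a universal $c_1>0$. Factoring out $e^{i\Theta_{1/2}}$ and conjugating $I_1$, we see that $|I_1|$ and $|I_2|$ are the same functional of the paths $(K_{1/2-r})_{r\le1/4}$ and $(K_{1/2+r})_{r\le1/4}$ respectively. The stationary process $K$ is Markov and reversible, so these paths are independent and identically distributed given $K_{1/2}$. By Jensen's inequality, the event $\Omega_1=\{|I_1|\ge c_1,\ |I_2|\ge c_1\}$ satisfies
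$$
\PP_\mu(\Omega_1)=\E_\mu\big[\PP_\mu(|I_1|\ge c_1\,|\,K_{1/2})^2\big]\ge c_1^2 .
$$
Choose a universal $R_1$ with $\PP_\mu(|K_{1/4}|>R_1)\le c_1^2/2$. Under $\PP_y$ with $|k|\le2$, the variable $K_{1/4}$ is Gaussian, with mean in $[-2,2]$ and variance in $[1-e^{-1/2},1]$. On $[-R_1,R_1]$ its density is thus at least $c$ times the stationary one. Since $\Omega_1$ only depends on $(K_s)_{s\ge1/4}$, we obtain $\PP_y(\Omega_1)\ge c$. From now on $|k|\le2$.

{\em Step 2: they are not aligned.} The shift $h_3$ leaves $I_1$ unchanged and multiplies $I_2$ by $i$. Hence
$$
J(\omega)^2+J(\omega+h_3)^2=|I_1I_2|^2(\omega).
$$
Let $p=\PP_y(|J|\ge c_1^2/2)$. By (\ref{CM}) and lemma \ref{ls}, $\PP_y(\Omega_1)\le p+C\sqrt p$, so that $p\ge c$. By (\ref{unif}) and lemma \ref{ls} again, there is a universal $R_2$ such that
$$
\Omega_2=\Big\{|J|\ge c_1^2/2,\quad\sup_{s\le1}|X_s|\le R_2,\quad\Big|\int h_j'\,d\omega\Big|\le R_2\ \ (j=1,2)\Big\}
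$$
has probability at least $c$ under $\PP_y$.

{\em Step 3: bending the path.} For $z$ in the unit disc of $\R^2$, let $H_z=z_1H_1+z_2H_2$. The shift $z_1h_1+z_2h_2$ leaves $Y_1$ unchanged and replaces $X_1$ by
$$
\Phi(z)=\int_0^1e^{iH_z}dX=X_1-i\int_0^1H_z'e^{iH_z}X\,ds .
$$
On $\Omega_2$ the exponential weight in (\ref{CM}) is bounded below. Averaging (\ref{CM}) over $z$, we get, for any measurable $U\ge0$,
$$
\E_yU(X_1,Y_1)\ge c\,\E_y\Big[1_{\Omega_2}\int_{|z|<1}U(\Phi(z),Y_1)\,dz\Big].
$$
On $\Omega_2$, the first and second derivatives of $\Phi$ are bounded by $C$. Moreover $\partial_j\Phi(0)=iI_j$, so $|\det\nabla\Phi(0)|=|J|\ge c$. By the inverse function theorem, the image of the unit disc contains a disc of universal radius $r_*$ centered at $\Phi(0)=X_1$. Since $|\det\nabla\Phi|\le C$, the area formula gives
$$
\int_{|z|<1}U(\Phi(z),Y_1)\,dz\ge c\int_{|x|<r_*}U(X_1+x,Y_1)\,dx .
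$$
We take for $\varphi$ a fixed smooth density supported in $\{|x|<r_*\}$, and set $\mathsf A(y)=c\,\PP_y(\Omega_2\cap\{(X_1,Y_1)\in\cdot\})$ with $c$ small enough. \fin

For a finite measure $\nu$ on $\R^2\times E$, let $\hat\nu(\eta)=\int e^{i\eta\cdot x}\nu(dx,\cdot)$, which is a measure on $E$. Fourier inversion and the integrability of $(1+|x|)^{-3}$ on $\R^2$ give, when $\hat\nu$ is of class $C^3$,
\begin{equation}\label{inv}
\|\nu\|_1\le C\sum_{|m|\le3}\int_{\R^2}\|\partial^m\hat\nu(\eta)\|_1\,d\eta .
\end{equation}
We can now discard the high frequencies.

\begin{lemma}\label{lhf}
Let $\psi$ be a Schwartz function on $\R^2$ with $\hat\psi=1$ near the origin. Then
$$
\|\mathsf Q_s(y)-\psi*\mathsf Q_s(y)\|_1\le C_\psi V(y)\,e^{-c_\psi s}\qquad(s\ge0).
$$
\end{lemma}

\pf{Proof} The function $\hat\varphi$ is in the Schwartz class, and the supremum of $|\hat\varphi|$ on the support of $1-\hat\psi$ is less than $1$. By (\ref{inv}), there is $\rho<1$, depending only on $\psi$, such that $\|\varphi^{*j}-\psi*\varphi^{*j}\|_1\le C_\psi\rho^j$ for all $j\ge0$.

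Write $\mathsf Q_1=\varphi*\mathsf A+\mathsf R$ with $\mathsf R\ge0$, and let $n=\lfloor s\rfloor$. Kernels are composed by adding the displacements, and this operation commutes with convolution. By the Markov property,
$$
\mathsf Q_s=(\varphi*\mathsf A+\mathsf R)^n\,\mathsf Q_{s-n}=\sum_{j=0}^n\varphi^{*j}*(\mathsf N_j\mathsf Q_{s-n}),
$$
where $\mathsf N_j$ is the sum of all products of $j$ factors $\mathsf A$ and $n-j$ factors $\mathsf R$. Therefore
$$
\|\mathsf Q_s(y)-\psi*\mathsf Q_s(y)\|_1\le C_\psi\sum_j\rho^j\|\mathsf N_j(y)\|_1=C_\psi\,S^n1(y),
$$
where $S$ is the kernel on $E$ obtained by integrating $\rho\mathsf A+\mathsf R$ in $x$.

We have $S\le Q_1^0$ and $S1\le1-2\beta1_{|k|\le2}$, with $2\beta=(1-\rho)c_*$. By (\ref{unif}),
$$
S(1+\beta k^2)\le1-2\beta1_{|k|\le2}+\beta(e^{-2}k^2+1).
$$
The right-hand side is $1-\beta+\beta e^{-2}k^2$ if $|k|\le2$, and at most $1+\beta k^2/2$ otherwise. In both cases it is at most $\lambda(1+\beta k^2)$, with $\lambda=\max\{1-\beta,\,e^{-2},\,\frac{1+2\beta}{1+4\beta}\}<1$. Hence $S^n1\le\lambda^nV$. \fin

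The terms of the expansion are defined by the Taylor series in $z$
\begin{equation}\label{Psi}
\Psi(z,\eta)=\exp\big(z^{-2}\Lambda(z\eta)\big)\,\Pi_{z\eta}(y,\cdot)=\sum_{j\ge0}z^j\,\Psi_j(\eta).
\end{equation}
Each $\Psi_j$ is the product of $e^{-|\eta|^2/2}$ and a polynomial in $\eta$ whose coefficients are measures on $E$. Let $\nu_j(y)$ be the measure on $\R^2\times E$ with Fourier transform $\Psi_j$.

\begin{proposition}\label{pexp}
For every integer $N\ge0$, all $\alpha>0$, $s\ge1$ and $y\in E$,
$$
\Big\|\,\PP_y\big((X_s/\sqrt s,\,Y_s)\in\cdot\,\big)-\sum_{j=0}^Ns^{-j/2}\nu_j(y)\Big\|_1\le C_NV(y)\,s^{-(N+1)/2}.
$$
\end{proposition}

\pf{Proof} Let $0<r\le\eta_0/5$. Take $\eta\in\R^2$, and $\eta'\in\mathbb C^2$, $z\in\mathbb C$ with $|\eta'-\eta|\le r$ and $|z|\le z_\eta:=4r/(|\eta|+r)$. Then $|z\eta'|\le4r$. Since $\Lambda$ is analytic and bounded, (\ref{ab}) gives
$$
\big|z^{-2}\Lambda(z\eta')+\tfrac12(\eta_1'^2+\eta_2'^2)\big|\le C|z|^2|\eta'|^4\le Cr^2|\eta'|^2 .
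$$
We can thus fix a universal $r$ such that $\|\Psi(z,\eta')\|_1\le CV(y)e^{-|\eta|^2/4}$ on this domain. If $|\eta|\le r\sqrt s$, then $s^{-1/2}\le z_\eta/2$. Cauchy's estimates in $z$ and $\eta'$ give, for $|m|\le3$,
\begin{align}
\|\partial^m\Psi_j(\eta)\|_1&\le C_jV(y)\,e^{-|\eta|^2/8}&&(\eta\in\R^2),\label{ca1}\\
\Big\|\partial_\eta^m\Big(\Psi(s^{-1/2},\eta)-\sum_{j\le N}s^{-j/2}\Psi_j(\eta)\Big)\Big\|_1&\le C_NV(y)\,s^{-\frac{N+1}2}e^{-|\eta|^2/8}&&(|\eta|\le r\sqrt s).\label{ca2}
\end{align}

Fix $\psi$ with $\hat\psi$ smooth, supported in $\{|\eta|\le r\}$ and equal to $1$ on $\{|\eta|\le r/2\}$. By lemma \ref{lhf}, up to an error $CV(y)e^{-cs}$, the law of $(X_s/\sqrt s,Y_s)$ can be replaced by the measure with Fourier transform $\hat\psi(\eta/\sqrt s)\,Q_s^{\eta/\sqrt s}(y,\cdot)$. We make three further replacements, and estimate each of them by (\ref{inv}).

First we replace $Q_s^{\eta/\sqrt s}(y,\cdot)$ by $\Psi(s^{-1/2},\eta)$. By (\ref{sp}) and Cauchy's estimates, this costs $CV(y)se^{-c_0s}$. Next we replace $\Psi$ by its Taylor polynomial, which costs $C_NV(y)s^{-(N+1)/2}$ by (\ref{ca2}). Finally we remove the cut-off $\hat\psi(\eta/\sqrt s)$, which costs $C_NV(y)e^{-cs}$ by (\ref{ca1}). \fin

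\pf{Proof of theorem \ref{t1}} We take $N=1$, use (\ref{ab}) and (\ref{dPi}), and return to the original variables. For $t\ge T$ we find
\begin{equation}\label{eV}
\big\|F_t^{y_0}-[G_t-(u(y_0)+u^*)\cdot\nabla G_t]\mu\big\|_1\le CV(y_0)\,T/t .
\end{equation}
It remains to improve the dependence on $y_0$. For $v\in\R^2$ we have
\begin{equation}\label{gradG}
\|v\cdot\nabla G_t\|_1=|v|\sqrt{2/(\pi\D t)} .
\end{equation}
Since $|u|,|u^*|\le C\ell$, the gradient term in (\ref{e1}) has norm at most $C\sqrt{T/t}$. This shows that (\ref{e1}) implies (\ref{e2}). It also proves (\ref{e1}) when $t\le2(T+t_0)$, where $t_0=\log(1+|k_0|)$.

Otherwise, let $t'=t-t_0\ge\max\{T,t/2\}$. We have $\E_{y_0}V(y_{t_0})\le3$, and (\ref{mom}) and (\ref{mart}) give
$$
\E_{y_0}|x_{t_0}|^2\le C\D(T+t_0),\qquad\E_{y_0}[x_{t_0}+u(y_{t_0})]=u(y_0).
$$
By the Markov property at time $t_0$ and (\ref{eV}), $F_t^{y_0}$ is within $CT/t$ of
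$$
\E_{y_0}\big[G_{t'}(x-x_{t_0})-(u(y_{t_0})+u^*(y))\cdot\nabla G_{t'}(x-x_{t_0})\big]\,\mu(y).
$$
We expand in $x_{t_0}$ and use $\|\nabla^2G_{t'}\|_1\le C/(\D t)$. This expression becomes $[G_{t'}-(u(y_0)+u^*)\cdot\nabla G_{t'}]\mu$, with an $L^1$ error at most
$$
\frac{C}{\D t}\,\E_{y_0}\big[|x_{t_0}|^2+\ell\,|x_{t_0}|\big]\le C\,\frac{T+t_0}t .
$$
Finally $\|G_{t'}-G_t\|_1+\ell\,\|\nabla G_{t'}-\nabla G_t\|_1\le Ct_0/t$. \fin

\pf{Proof of corollary \ref{c1}} The inequality in (i) follows from (\ref{rep}), (\ref{e2}) and the inequalities of Minkowski and Young, because $\varepsilon^{-2}G_{t/\varepsilon^2}(x/\varepsilon)=G_t(x)$. Its right-hand side tends to zero by dominated convergence. For $p=2$ we use $\delta(t,\kappa)\le\sqrt{T/t}\,(1+\log(1+|k|))$ and the Cauchy-Schwarz inequality in $y$.

In (ii), tightness follows from (\ref{mom}) with $p=8$, since $t\ge1$ eventually. Given $0=s_0<s_1<\dots<s_m$, we replace the successive transition kernels, starting with the first, by $G_{t(s_j-s_{j-1})}\mu$. By (\ref{e2}), the error in total variation is at most
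$$
C\,\E\,\delta(ts_1,\kappa_0)+C\sum_{j\ge2}\int\delta(t(s_j-s_{j-1}),\kappa)M\,d\kappa,
$$
and this tends to zero. \fin

\section{Comparison of the two methods and optimality}\label{s5}

In this section we prove theorem \ref{t2}. Let $\gamma$ be the standard Gaussian density on $\R^2$. By (\ref{ab}), the total mass of $\Psi(z,\eta)$, averaged over $\mu(dy)$, is
$$
e^{-|\eta|^2/2}\big(1+z^2(a_\alpha|\eta|^2+b_\alpha|\eta|^4)+O(z^4)\big).
$$
Proposition \ref{pexp} with $N=3$ therefore gives, for $t\ge T$,
\begin{equation}\label{second}
\Big|\,\|n(t)-G_t\|_1-\frac Tt\,\|b_\alpha\Delta^2\gamma-a_\alpha\Delta\gamma\|_1\Big|\le C\,\frac{T^2}{t^2}.
\end{equation}
The coefficient $a_\alpha$ is the correction to the variance, and it tends to zero as $\alpha\to\infty$. Indeed, (\ref{cor}) and lemma \ref{lg} (i) give $|\E_\mu|x_t|^2/(2\D t)-1|\le C/(\alpha t)$ for $\alpha\ge1$. In this regime the lower bound must come from $b_\alpha$, which we compute from the trajectories.

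\begin{lemma}\label{lb}
We have $b_\alpha\to\frac14\log2$ as $\alpha\to\infty$, and $|a_\alpha|+|b_\alpha|\asymp1$.
\end{lemma}

\pf{Proof} By (\ref{sp}), for $s$ larger than a universal constant and complex $|\eta|<\eta_0$, we have $\log\E_\mu e^{i\eta\cdot X_s}=s\Lambda(\eta)+O(1)$, with an analytic remainder. By Cauchy's estimates, the fourth cumulant of the first coordinate of $X_s$ is $24b_\alpha s+O(1)$, uniformly in $\alpha$. For $\alpha\ge1$ and large $t$, that of $x_t/\sqrt\D=\sqrt T X_{t/T}$ is thus $24b_\alpha Tt+O(1)$.

By theorem \ref{t3} and (\ref{mom}), this cumulant converges as $\alpha\to\infty$ to that of the first coordinate of $W_{A_t}$, which is $3\,\mathrm{Var}A_t$. Since $T\to1$, we get, for all large $t$,
\begin{equation}\label{cum}
\limsup_{\alpha\to\infty}|24\,b_\alpha t-3\,\mathrm{Var}A_t|\le C .
\end{equation}
The stationary densities of $k_s$ and $(k_s,k_{s+r})$ at the origin are $(2\pi)^{-1/2}$ and $(2\pi)^{-1}(1-e^{-2r})^{-1/2}$. Hence $\E A_t=t$ and, as $t\to\infty$,
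$$
\frac{\mathrm{Var}A_t}t=2\int_0^t\Big(1-\frac rt\Big)\Big(\frac1{\sqrt{1-e^{-2r}}}-1\Big)dr\longrightarrow2\int_0^1\Big(\frac1{\sqrt{1-v^2}}-1\Big)\frac{dv}v=2\log2 .
$$
Dividing (\ref{cum}) by $t$ gives the limit of $b_\alpha$. Next, $0\le\Gamma\le1$ implies $\int_0^\infty s\Gamma\ge\D^2/2$, so that $a_\alpha\ge\D/(4T)\ge c/(1+\alpha)$. Thus $b_\alpha$ is bounded below for large $\alpha$, and $a_\alpha$ is bounded below for the other values. \fin

\pf{Proof of theorem \ref{t2}} The functions $\Delta\gamma$ and $\Delta^2\gamma$ are linearly independent, so lemma \ref{lb} gives $\|b_\alpha\Delta^2\gamma-a_\alpha\Delta\gamma\|_1\asymp1$. By (\ref{second}), the upper bound in (\ref{e3}) holds for all $t$, and the lower bound holds for $t\ge s_*T$, where $s_*\ge1$ is universal.

We now show that $\|n(t)-G_t\|_1\ge c$ for $t\le s_*T$. Let $R$ be a large constant, to be fixed below. Since $|x_t|\le t$, we have
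$$
\|n(t)-G_t\|_1\ge\int_{|x|>t}G_t=e^{-t/2\D}\ge e^{-R/2}\qquad\mbox{if }t\le R\D .
$$
Suppose then that $R\D<t\le s_*T$. For $\alpha\le1$ we have $T\le C\D$. So, if $R$ is large, necessarily $\alpha>1$ and $t\le2s_*$. The event $\Omega=\{k_s\ge1\mbox{ for all }s\le2s_*\}$ has a probability $p_*>0$ which is independent of $\alpha$. Let $\zeta$ be smooth, with $\zeta(k)=1/k$ for $k\ge1$ and $\zeta(k)=0$ for $k\le0$. On $\Omega$, It\^o's formula gives
$$
i\alpha x_t=\big[e^{i\theta_s}\zeta(k_s)\big]_0^t-\int_0^te^{i\theta_s}\big(\zeta''(k_s)-k_s\zeta'(k_s)\big)ds-\sqrt2\int_0^te^{i\theta_s}\zeta'(k_s)\,dB_s .
$$
The right-hand side has a second moment at most $C$. Hence $\PP_\mu(|x_t|\le C_1/\alpha)\ge p_*/2$ for a universal $C_1$ independent of $R$. The mass of $G_t$ on the same disc is at most
$$
\frac{C_1^2}{2\alpha^2\D t}\le\frac{C_1^2}{2R(\alpha\D)^2}\le\frac CR .
$$
We fix $R$ so that this is at most $p_*/4$. This completes the proof of (\ref{e3}).

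For (\ref{e4}), we integrate (\ref{e1}) against $\mu(dy_0)$ and use $\mu(u)=0$. We obtain
$$
\big|\,\|f(t)-G_t\mu\|_1-d\,\big|\le C\,\frac Tt,\qquad d=\|(u^*\cdot\nabla G_t)\mu\|_1\asymp\log(2+\alpha)\sqrt{\D/t},
$$
by (\ref{gradG}) and lemma \ref{lg} (iii). This gives the upper bound. We also have $\|f(t)-G_t\mu\|_1\ge\|n(t)-G_t\|_1\ge c\min\{1,T/t\}$. This is the lower bound if $t\le T$. If $t\ge T$, it yields $d+T/t\le C\|f(t)-G_t\mu\|_1$, as required. \fin

\section{Conclusion}\label{s6}

The diffusion limit of the PTW model holds in the strong sense, from any initial state and uniformly in the noise intensity, once time is measured in units of $1+\alpha^{-2}$. For a point source at equilibrium, the order of the error has been determined for all values of $\alpha$ and $t$. When the noise is strong, the particle spreads only near the zeros of its curvature, and a linear growth of the variance is not sufficient evidence that the diffusion equation applies. The estimates concern a single individual in free space. Their extension to bounded domains and to interacting individuals is not addressed here.

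\section*{Appendix A: proofs of section \ref{s3}}

\pf{Proof of lemma \ref{lg}} (i) We have $c\min\{s,s^2\}\le s-1+e^{-s}\le\min\{s,s^2/2\}$. The first inequality gives $\Gamma(s)\le e^{-c\alpha^2s}+e^{-c\alpha^2s^2}$, hence the upper bounds. The second one gives $\Gamma\ge e^{-1}$ on $[0,\max\{\alpha^{-1},\alpha^{-2}\}]\subset[0,T]$, hence the lower bounds. By dominated convergence, $\alpha\D=\int_0^\infty\Gamma(\xi/\alpha)\,d\xi\to\int_0^\infty e^{-\xi^2/2}d\xi$.

(ii) Since $((1-v)w)'=-\alpha^2v^2w$,
$$
\alpha^2g''-\kappa g'+i\kappa g=\int_0^1e^{i\kappa v}\big(i\kappa(1-v)-\alpha^2v^2\big)w\,dv=\big[e^{i\kappa v}(1-v)w\big]_0^1=-1 .
$$
The substitution $v=1-e^{-r}$ gives
$$
|g|\le\int_0^1w=\int_0^\infty\exp\Big(-\alpha^2\int_0^r(1-e^{-s})^2ds\Big)dr\le\int_0^\infty e^{-c\alpha^2\min\{r,r^3\}}dr\le C(\alpha^{-2/3}+\alpha^{-2}),
$$
while $\ell\ge c(\alpha^{-1/2}+\alpha^{-2})$ by (i). Finally $(1-v)e^{v+v^2/2}\le e^{-v^3/3}$. For $\alpha\ge2$ we deduce $w/(1-v)^2\le e^{9/2}e^{-(\alpha^2-3)v^3/3}\le e^{9/2}e^{-\alpha^2v^3/12}$.

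(iii) We have $\int gM\,d\kappa=\int_0^1(1-v)^{\alpha^2-1}e^{\alpha^2v}dv=\D$. Together with the bound on $\sup|g|$, this proves the claim on any range $0<\alpha\le\alpha_1$. Let $\alpha\ge2$. Then $w(0)=w'(0)=1$, $w(1)=w'(1)=0$, and
$$
w''=\frac{(1-\alpha^2v^2)^2+(1-\alpha^2v^2)-2\alpha^2v(1-v)}{(1-v)^2}\,w .
$$
By (ii), $\int_0^1|w''|\le C\int_0^1(1+\alpha^2v+\alpha^4v^4)e^{-\alpha^2v^3/12}dv\le C\alpha^{2/3}$. Two integrations by parts give $|g(\kappa)-i/\kappa|\le C_2\alpha^{2/3}/\kappa^2$ with a universal $C_2$. Hence $|g(\kappa)|\asymp1/|\kappa|$ for $|\kappa|\ge2C_2\alpha^{2/3}$. The contribution of this region to $\int|g|M$ is comparable to
$$
\frac1\alpha\int_{2C_2\alpha^{-1/3}}^\infty e^{-k^2/2}\,\frac{dk}k,
$$
which is comparable to $\alpha^{-1}\log\alpha$ for large $\alpha$. The remaining region contributes at most $C\alpha^{-1/3}\sup|g|\le C/\alpha$. \fin

\pf{Proof of lemma \ref{lm}} Under $\PP_y$, the increment
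$$
\theta_{s+r}-\theta_s=\alpha(1-e^{-r})k_s+\sqrt2\,\alpha\int_s^{s+r}(1-e^{-(s+r-v)})\,dB_v
$$
is Gaussian, with variance
$$
\Sigma(s,r)=\alpha^2(1-e^{-r})^2(1-e^{-2s})+2\alpha^2\int_0^r(1-e^{-v})^2dv .
$$
This is at least $c\alpha^2r^2\min\{s,1\}$ for $r\le1$, and at least $c\alpha^2r$ for $r\ge1$. Hence, for all $y$ and $t'\le t$,
$$
\E_y|x_{t'}|^2\le2\int_0^t\!\!\int_0^\infty e^{-\Sigma(s,r)/2}dr\,ds\le C\int_0^t\Big(\frac1{\alpha\sqrt{\min\{s,1\}}}+\frac1{\alpha^2}\Big)ds\le C\D(t+\sqrt t)=:m^2 .
$$
We conclude by Ottaviani's classical argument. Let $\sigma$ be the first time at which $|x|=4m$. On $\{\sigma\le t\}$, the strong Markov property and Chebyshev's inequality show that $|x_t-x_\sigma|\le2m$ with conditional probability at least $3/4$. Thus $\frac34\PP_y(\sigma\le t)\le\PP_y(|x_t|\ge2m)\le\frac14$, that is, $\PP_y(\sigma\le t)\le1/3$ for all $y$. To reach the distance $4jm$, the path must make $j$ successive displacements of size $4m$, each within time $t$. By the strong Markov property this has probability at most $3^{-j}$. \fin

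\section*{Appendix B: proofs of section \ref{s4}}

We use Harris' theorem in the following form \cite[Theorems 1.2 and 1.3]{HM}. Let $P$ be a Markov kernel and $V_0\ge0$ a function with $PV_0\le\lambda V_0+b$, where $\lambda<1$. Suppose that $P(y,\cdot)\ge\beta\nu$ on $\{V_0\le R\}$, for a probability $\nu$, some $\beta>0$ and some $R>2b/(1-\lambda)$. Then $P$ has a unique invariant probability, and $P^n$ converges to the associated projector at a rate $C\rho^n$, $\rho<1$, in the operator norm for $\sup|\phi|/(1+V_0)$. The constants $C$ and $\rho$ depend only on $\lambda,b,\beta,R$.

\pf{Proof of proposition \ref{psp}} {\em Step 1: a uniform spectral gap.} We apply Harris' theorem to $Q_1^0$, with $V_0=k^2$, $\lambda=e^{-2}$, $b=1$ and $R=4$. The drift condition is in (\ref{unif}).

To check the lower bound, lift $\Theta$ to $\R$. Under $\PP_y$, the pair $(\Theta_1,K_1)$ is Gaussian. For any real $l$, we can write $\Theta_1-lK_1$ as a constant plus $\int_0^1\phi_l\,d\omega$, with $\phi_l$ deterministic. Fix $H$ as in lemma \ref{ls}, with $H(1)=1$. The shift $h$ adds $1$ to $\Theta_1-lK_1$, so $\int\phi_lh'=1$ and $\int\phi_l^2\ge c$. The conditional variance of $\Theta_1$ given $K_1$ is therefore at least $c$, and its conditional density modulo $2\pi$ is bounded below. For $|k|\le2$, the density of $K_1$ is bounded below on $[-1,1]$. So we may take for $\nu$ the uniform law of $(\theta,k)$ on $\{|k|\le1\}$, with a universal $\beta$. We obtain
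$$
\|(Q_1^0)^n-\Pi_0\|\le C\rho^n,\qquad\mbox{with a universal }\rho<1 .
$$

{\em Step 2: perturbation.} We expand $e^{i\eta\cdot X_r}$ in a power series and use (\ref{unif}), the Cauchy-Schwarz inequality and $\E_yV(Y_r)^2\le CV(y)^2$. This shows that, for $r\in[0,1]$, $Q_r^\eta$ is analytic in a universal ball of $\mathbb C^2$, where $\|Q_r^\eta-Q_r^0\|\le C|\eta|$.

Let $d=(1-\rho)/3$. By step 1, the resolvent of $Q_1^0$ is bounded by $C$ on $\{|z|\ge1-2d,\ |z-1|\ge d\}$. By a Neumann series, the same holds for $Q_1^\eta$ when $|\eta|<\eta_0$, with $\eta_0$ universal. Define
$$
\Pi_\eta=\frac1{2\pi i}\oint_{|z-1|=d}(z-Q_1^\eta)^{-1}dz .
$$
This projector is analytic and $\|\Pi_\eta-\Pi_0\|\le C|\eta|$. After reducing $\eta_0$, it has rank one. Integration on the circle $|z|=1-2d$ gives $\|(Q_1^\eta)^n(1-\Pi_\eta)\|\le C(1-2d)^n$, and so $\|Q_s^\eta(1-\Pi_\eta)\|\le Ce^{-c_0s}$.

Each $Q_s^\eta$ commutes with $\Pi_\eta$. Hence $Q_s^\eta\Pi_\eta=\lambda_s\Pi_\eta$, where $\lambda_s=\mu(Q_s^\eta\Pi_\eta1)/\mu(\Pi_\eta1)$ and $\lambda_{s+s'}=\lambda_s\lambda_{s'}$. On $[0,1]$ we have $|\lambda_s-1|\le C|\eta|$. For small $\eta_0$, the principal logarithm of $\lambda_s$ is additive and bounded on $[0,1]$, hence linear. So $\lambda_s=e^{s\Lambda(\eta)}$, with $\Lambda$ analytic and $|\Lambda|\le C|\eta|$. Reducing $\eta_0$ once more, we get (\ref{sp}). Since $\Pi_\eta=\lim e^{-s\Lambda}Q_s^\eta$, it is a kernel.

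{\em Step 3: the first coefficients.} By (\ref{sp}),
$$
\E_\mu e^{i\eta\cdot X_s}=e^{s\Lambda(\eta)}\mu(\Pi_\eta1)\big(1+O(e^{-c_0s/2})\big).
$$
The left-hand side is invariant under real rotations of $\eta$. Taking the ratio at times $s+1$ and $s$ and letting $s\to\infty$, we see that $\Lambda$ is invariant, and then so is $\mu(\Pi_\eta1)$. Both are therefore power series in $\eta_1^2+\eta_2^2$, whose coefficients are bounded by Cauchy's estimates. Let $\Lambda_2$ be the first coefficient of $\Lambda$. Taking the Laplacian at $\eta=0$ gives $\E_\mu|X_s|^2=-4\Lambda_2s-4a_\alpha+o(1)$. On the other hand, (\ref{cor}) gives $\E_\mu|X_s|^2=2s-2\ell^{-2}\int_0^\infty r\Gamma(r)\,dr+o(1)$. This proves (\ref{ab}) and the formula for $a_\alpha$.

It remains to prove (\ref{dPi}). Let $P_t$ be the semi-group of $y_t$, and let $\phi$ be real and bounded. Since $\nabla\Lambda(0)=0$, differentiating (\ref{sp}) gives
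$$
\nabla_\eta\Pi_\eta\phi(y)\big|_{\eta=0}=\frac i\ell\lim_{t\to\infty}\E_y[x_t\,\phi(y_t)] .
$$
For $\phi=1$, (\ref{mart}) shows that the limit is $\int_0^\infty P_r\tau(y)\,dr=u(y)-\mu(u)=u(y)$. If $\mu(\phi)=0$, then $|P_r\phi|\le Ce^{-c_0r/T}V\sup|\phi|$, and by dominated convergence
$$
\E_y[x_t\,\phi(y_t)]=\int_0^tP_{t-r}(\tau P_r\phi)(y)\,dr\longrightarrow\int_0^\infty\mu(\tau P_r\phi)\,dr .
$$
Under $\PP_\mu$, the process $(\theta_{r-s},-\kappa_{r-s})_{s\le r}$ has the same law as $(\theta_s,\kappa_s)_{s\le r}$. Hence $\mu(\tau P_r\phi)=\int\phi(\theta,\kappa)\,P_r\tau(\theta,-\kappa)\,d\mu$, and the limit equals $\mu(u^*\phi)$. Since $\mu(u^*)=0$, the two cases together give (\ref{dPi}). \fin

\end{document}
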